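\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=3cm,right=3cm,top=1in,bottom=1in]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mbE}{\mathbb{E}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbT}{\mathbb{T}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\msS}{\mathscr{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
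\newcommand{\TV}{\mathrm{TV}}

\title{A Short Proof of Exponential Ergodicity\\ for a Stochastic Model of Chemorepulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chevyrev, Hambly and Mayorcas proved that a one-dimensional chemorepulsion equation with quadratic sensitivity, forced by space-time white noise, is globally well-posed and exponentially ergodic, and that its invariant measure has full support and stretched exponential tails. We give a short proof of all these statements. The a priori estimate is needed only while the noise is small, where it follows by completing a square. A single change of measure then gives both exponential mixing and full support. The same argument improves the tail bound to an exponential one.
\end{abstract}

\section{Introduction}
This paper concerns the long time behaviour of the SPDE
\begin{equation}\label{eq:main}
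\begin{cases}
\partial_t u-\partial_{xx}u=\chi\partial_x(u^2\partial_x\rho_u)+\xi, &\text{ on }\mbR_+\times\mbT,\\
-\partial_{xx}\rho_u=u-\bar u, &\text{ on }\mbT,\\
u|_{t=0}=\zeta, &\text{ on }\mbT.
\end{cases}
\end{equation}
Here $\mbT=\mbR/\mbZ$, $\chi>0$, $\bar u$ is the spatial mean of $u$, and $\xi$ is space-time white noise with its spatial mean removed. The deterministic part is a model of Keller--Segel type \cite{KS71,HP09}, in which cells of density $u$ move away from a chemical $\rho_u$ that they produce themselves.

Equation \eqref{eq:main} was introduced by Chevyrev, Hambly and Mayorcas \cite{CHM}, who proved global well-posedness and exponential ergodicity. Theirs is the only proof we know of, and it has two substantial parts. The first is an $L^p$ bound, independent of $\zeta$, for the difference between $u$ and the solution $v$ of the stochastic heat equation. It holds for $v$ of any size, and requires six terms of indefinite sign to be controlled by means of duality, product and interpolation estimates in Besov spaces. The second part follows Tsatsoulis and Weber \cite{TW18}. It combines the Krylov--Bogoliubov construction, a Bismut--Elworthy--Li formula for Galerkin approximations, the resulting strong Feller property, a support theorem and a coupling argument.

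We replace each part by one short argument. For the first, we observe that a bound which forgets the initial data need only be applied on a short interval $[t-r,t]$. If $v$ is restarted from zero at time $t-r$, then it is small in $L^\infty$ on this interval. The terms that couple $v$ to the gradient of the remainder can then be absorbed together by completing a square, and no derivative ever falls on $v$ (Theorem~\ref{th:apriori}). Varying $r$ gives the tail estimate.

For the second part, we bound the transition probabilities of $u$ from below directly in terms of the law of $v$ (Theorem~\ref{th:compare}). The drift in \eqref{eq:main} is too rough to be removed by Girsanov's theorem at the time it acts, but it can be removed later, once the heat flow has smoothed it. The lower bound makes the time one transition operator a strict contraction in total variation. Existence and uniqueness of the invariant measure, and the rate of convergence, then follow from Banach's fixed point theorem. The same lower bound gives full support.

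Both arguments build on known ideas. Subtracting $v$ is the Da Prato--Debussche decomposition \cite{DPD03}, and restarting $v$ one unit of time in the past is already used in \cite{TW18,CHM}. Making the linear process small before an energy estimate is a classical device, usually implemented by adding a large damping term, see for example \cite{CF94}. Chevyrev and Gubinelli \cite{CG25} reduce a priori bounds to the case of small noise by scaling, for a large class of equations with local nonlinearities. The time-shifted Girsanov method is due to Mattingly and Suidan \cite{MS05}. It was developed by Mattingly, Romito and Su \cite{MRS21} to prove absolute continuity at fixed times for the stochastic Burgers equation, and these are the works closest to Theorem~\ref{th:compare}. We combine their shift with the usual null control for the heat equation and a short time pathwise bound, so as to obtain a lower bound that is uniform on balls. Following a change of measure by H\"older's inequality is familiar from Harnack inequalities \cite{ATW06}. Goldys and Maslowski \cite{GM06} derived exponential ergodicity from Girsanov lower bounds for equations whose drift can be removed directly. The final contraction argument is that of Doeblin and Dobrushin.

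Notation and the main results occupy the rest of this introduction. Sections~\ref{sec:SHE} and~\ref{sec:local} contain the standard linear and local theory. The a priori estimate is proved in Section~\ref{sec:apriori}, and the lower bound and its consequences in Section~\ref{sec:invariant}. Two brief appendices collect background on function spaces and on $v$.

\subsection{Notation}
For $\beta\in\mbR$, $\mcC^\beta$ is the closure of $C^\infty(\mbT)$ in the Besov space $\mathcal B^\beta_{\infty,\infty}(\mbT)$, see Appendix~\ref{app:besov}. A subscript, as in $\mcC^\beta_\mfm$ or $L^2_0$, prescribes the spatial mean. For a Banach space $E$ we give $C_TE:=C([0,T];E)$ the supremum norm, and $C_{\eta;T}E$ is the space of continuous maps $f\colon(0,T]\to E$ for which
\[
\|f\|_{C_{\eta;T}E}:=\sup_{t\in(0,T]}(t^\eta\wedge1)\|f_t\|_E
\]
is finite. The heat semi-group on $\mbT$ is $e^{t\Delta}$, the law of $X$ is $\mcL(X)$, and $\|\mu-\nu\|_{\TV}:=\sup_A|\mu(A)-\nu(A)|$, with $A$ ranging over Borel sets. Constants, including those implicit in $\lesssim$, may depend on the parameters fixed in the next subsection.

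\subsection{Main Results}
Throughout, $\chi>0$ and $\mfm\in\mbR$ are arbitrary and, as in \cite{CHM},
\begin{equation}\label{eq:exponents}
-\tfrac12<\alpha_0<0<\alpha<\alpha_0+\tfrac12,\qquad \tfrac{\alpha-\alpha_0}{2}<\eta<\tfrac14.
\end{equation}

\begin{theorem}[Global Well-Posedness]\label{th:GWP}
For every $\zeta\in\mcC^{\alpha_0}_\mfm$ and $T>0$, equation \eqref{eq:main} has a pathwise unique mild solution $u(\zeta)$ with paths almost surely in $C_{\eta;T}\mcC^\alpha_\mfm$. It is adapted to the filtration generated by $\xi$ and is a Markov process.
\end{theorem}

\begin{theorem}[Exponential Ergodicity]\label{th:ergodic}
The semi-group of \eqref{eq:main} has exactly one invariant probability measure $\nu$ on $\mcC^{\alpha_0}_\mfm$. For every $\delta\in(0,1/2)$, $\nu$ is concentrated on $\mcC^{1/2-\delta}_\mfm$ and has full support in that space. There is $c>0$ such that
\begin{equation}\label{eq:mixing}
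\|\mcL(u_t(\zeta))-\nu\|_{\TV}\leq e^{-ct}\qquad\text{for all }t\geq1,\ \zeta\in\mcC^{\alpha_0}_\mfm.
\end{equation}
Moreover, for each $p\in[1,\infty)$ there is $\Lambda>0$ such that
\begin{equation}\label{eq:tail}
\int\exp\big(\Lambda\|f\|_{L^p}\big)\,\nu(\dd f)<\infty.
\end{equation}
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.4 of \cite{CHM} (in the numbering of the arXiv version), except that \eqref{eq:tail} is proved there with $\|f\|_{L^p}^{1-2\delta}$ in place of $\|f\|_{L^p}$. That version follows from $x^{1-2\delta}\leq1+x$. We do not claim that the exponent in \eqref{eq:tail} is optimal.
\end{remark}

Theorem~\ref{th:GWP} is proved in Section~\ref{sec:apriori} and Theorem~\ref{th:ergodic} in Section~\ref{sec:invariant}. No result of \cite{CHM} or \cite{TW18} is used.

\section{Stochastic Heat Equation}\label{sec:SHE}
We realise the noise as $\xi=\partial_tW$, where $W$ is a cylindrical Wiener process on $L^2_0(\mbT)$ with augmented natural filtration $(\mcF_t)_{t\geq0}$, and set
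\[
v_t:=\int_0^te^{(t-s)\Delta}\dd W_s.
\]
For a path $Z$ and $s\geq0$, define the \emph{restarted path} by
\[
Z^s_t:=Z_{s+t}-e^{t\Delta}Z_s,\qquad t\geq0.
\]
Since $v^s_t=\int_s^{s+t}e^{(s+t-r)\Delta}\dd W_r$, the process $v^s$ is independent of $\mcF_s$ and has the same law as $v$.

\begin{lemma}\label{lem:SHE}
The process $v$ has a version with paths in $C([0,\infty);\mcC^\beta_0)$ for all $\beta<1/2$. For every $\eps>0$ there is $r_0\in(0,1/4)$ such that
\begin{equation}\label{eq:smallnoise}
\mbP\big(\|v\|_{C_rL^\infty}>\eps\big)\leq2\exp\Big(-\frac{\eps^2}{8\sqrt r}\Big)\qquad\text{for all }r\in(0,r_0].
\end{equation}
\end{lemma}
The proof is in Appendix~\ref{app:SHE}.

We use Girsanov's theorem \cite[Thm.~10.14]{DPZ14} in the following form. Let $h$ be a predictable $L^2_0$-valued process with $\int_0^T\|h_t\|_{L^2}^2\dd t\leq K$ for a deterministic $K$, and let
\[
D(h):=\exp\Big(-\int_0^T\langle h_t,\dd W_t\rangle-\frac12\int_0^T\|h_t\|^2_{L^2}\dd t\Big).
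\]
Then $\dd\mbQ:=D(h)\dd\mbP$ is a probability measure under which $W+\int_0^\cdot h_r\dd r$ is a cylindrical Wiener process on $[0,T]$. In particular, the law under $\mbQ$ of
\begin{equation}\label{eq:vtilde}
\tilde v_t:=v_t+\int_0^te^{(t-r)\Delta}h_r\dd r,\qquad t\in[0,T],
\end{equation}
is the law of $v$ under $\mbP$. Since $D(h)^2\leq e^KD(2h)$ and $\mbE D(2h)=1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\mbQ(E)^2\leq e^K\,\mbP(E)\qquad\text{for every event }E.
\end{equation}

\section{Local Well-Posedness}\label{sec:local}
Write $G(f):=\chi f^2\partial_x\rho_f$. The function $\partial_x\rho_f$ is the mean-free primitive of $\bar f-f$. It therefore vanishes somewhere, and
\begin{equation}\label{eq:rho}
\|\partial_x\rho_f\|_{L^\infty}\leq\|f-\bar f\|_{L^1},\qquad\|\partial_x\rho_f\|_{C^1}\lesssim\|f\|_{L^\infty}.
\end{equation}
As $\mcC^\alpha$ is an algebra and $G$ is cubic, it follows that
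\begin{equation}\label{eq:G}
\|G(f)-G(g)\|_{\mcC^\alpha}\lesssim\big(\|f\|_{\mcC^\alpha}+\|g\|_{\mcC^\alpha}\big)^2\|f-g\|_{\mcC^\alpha},\qquad G(0)=0.
\end{equation}

\begin{definition}[Mild Solutions]
By \emph{data} we mean a pair $\zeta\in\mcC^{\alpha_0}_\mfm$, $Z\in C([0,\infty);\mcC^\alpha_0)$ with $Z_0=0$. A \emph{solution} on $(0,T]$ with these data is a function $u\in C_{\eta;T}\mcC^\alpha$ such that
\begin{equation}\label{eq:mild}
u_t=e^{t\Delta}\zeta+\mcN(u)_t+Z_t,\qquad\mcN(u)_t:=\int_0^te^{(t-s)\Delta}\partial_xG(u_s)\dd s.
\end{equation}
We set $u_0:=\zeta$. A mild solution of \eqref{eq:main} is a process which is almost surely a solution with data $(\zeta,v)$.
\end{definition}

By the semi-group property, if $u$ is a solution and $0<s<T$, then $u_{s+\cdot}$ is a solution with data $(u_s,Z^s)$. We call this \emph{restarting} at time $s$. The next result is the usual fixed point argument.

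\begin{theorem}[Local Well-Posedness]\label{th:local}\leavevmode
\begin{enumerate}
\item[(i)] For every $R\geq1$ there is $T_*=T_*(R)\in(0,1/4]$ such that all data with $\|\zeta\|_{\mcC^{\alpha_0}}\vee\|Z\|_{C_1\mcC^\alpha}\leq R$ have a solution on $(0,T_*]$. It satisfies $\|u\|_{C_{\eta;T_*}\mcC^\alpha}\lesssim R$ and is a Lipschitz function of such data.
\item[(ii)] For any data and any $T>0$ there is at most one solution on $(0,T]$.
\item[(iii)] Every solution has spatial mean $\mfm$ and satisfies $u-Z\in C((0,T];C^1(\mbT))$. If $\zeta\in\mcC^\alpha$, then $u\in C_T\mcC^\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\|\cdot\|$ for the norm of $C_{\eta;T}\mcC^\alpha$. For $\gamma\in[\alpha,1+\alpha)$, \eqref{eq:heat} and \eqref{eq:G} give
\[
\|e^{(t-s)\Delta}\partial_xG(u_s)\|_{\mcC^\gamma}\lesssim_T(t-s)^{-\frac{1+\gamma-\alpha}{2}}s^{-3\eta}\|u\|^3.
\]
Both singularities are integrable. Substituting $s=t\theta$ and using dominated convergence, we find that $\mcN(u)\in C((0,T];\mcC^\gamma_0)$. Taking $\gamma>1$ proves the first sentence of (iii).

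For $T\leq1$, the same estimate for differences, with $\gamma=\alpha$, gives
\begin{equation}\label{eq:contraction}
\|\mcN(u)-\mcN(u')\|\lesssim T^{\frac12-2\eta}\big(\|u\|+\|u'\|\big)^2\|u-u'\|.
\end{equation}
For data as in (i), \eqref{eq:heat} and \eqref{eq:exponents} give $\|e^{\cdot\Delta}\zeta+Z\|\leq C_0R$. Hence for small $T=T_*(R)$ the right hand side of \eqref{eq:mild} is a $\frac12$-contraction of the ball of radius $2C_0R$. Its fixed point is a $2$-Lipschitz function of $e^{\cdot\Delta}\zeta+Z$, which proves (i).

By \eqref{eq:contraction}, two solutions with the same data agree for a short time. Restarting at the last time up to which they agree proves (ii). Finally, if $\zeta\in\mcC^\alpha$, the fixed point argument also works in $C_T\mcC^\alpha$ for small $T$, with $\eta$ replaced by $0$. Together with (ii), this gives continuity at $t=0$.
\end{proof}

By (iii), a solution on $(0,s]$ followed by a solution with data $(u_s,Z^s)$ is continuous at $s$, and so is again a solution.

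\section{A Priori Estimate and Global Well-Posedness}\label{sec:apriori}
The sign of $\chi$ enters only through the following estimate.

\begin{theorem}[A Priori Bound for Small Noise]\label{th:apriori}
Let $p\geq2$ be an even integer and set $\eps_p:=1\wedge(24\chi(p+1))^{-1/2}$. If $u$ is a solution on $(0,T]$ and $\|Z\|_{C_TL^\infty}\leq\eps_p$, then
\begin{equation}\label{eq:apriori}
\|u_t\|_{L^p}\leq3+2|\mfm|+\sqrt{\frac{6}{\chi t}}\qquad\text{for all }t\in(0,T].
\end{equation}
\end{theorem}
\begin{proof}
Let $w:=u-Z$. By Theorem~\ref{th:local}, $w$, $\partial_xw$ and $G(u)$ are continuous on $(0,T]\times\mbT$. For $\sigma>0$, the function $w^\sigma:=e^{\sigma\Delta}w$ satisfies $\partial_tw^\sigma=\partial_xe^{\sigma\Delta}(\partial_xw+G(u))$ classically. Test this equation with $(w^\sigma)^{p-1}$, integrate by parts and let $\sigma\to0$. Both $\|w^\sigma\|_{L^p}^p$ and its time derivative converge locally uniformly on $(0,T]$, and we obtain
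\[
\frac1{p(p-1)}\frac{\dd}{\dd t}\|w\|_{L^p}^p=-\int_\mbT w^{p-2}\partial_xw\,\big(\partial_xw+\chi u^2\partial_x\rho_u\big).
\]
We split the right hand side as $I_1+I_2$ using $u^2=w^2+Z(2w+Z)$. Put $N:=\|w\|_{L^{p+2}}$ and $b:=1+|\mfm|$. Integrating by parts,
\[
I_1:=-\chi\int_\mbT w^p\,\partial_xw\,\partial_x\rho_u=-\frac{\chi}{p+1}\int_\mbT w^{p+1}(w+Z-\mfm)\leq-\frac{\chi}{p+1}(N-b)N^{p+1}.
\]
For the rest we use $-a^2-ad\leq d^2/4$, the bound $\|\partial_x\rho_u\|_{L^\infty}\leq N+b$ from \eqref{eq:rho}, and H\"older's inequality:
\begin{align*}
I_2&:=-\int_\mbT w^{p-2}\Big((\partial_xw)^2+\chi Z(2w+Z)\,\partial_x\rho_u\,\partial_xw\Big)\\
&\leq\chi^2\eps_p^2(N+b)^2\int_\mbT w^{p-2}(|w|+1)^2\leq\chi^2\eps_p^2(N+b)^4N^{p-2}.
\end{align*}
If $N\geq2b$, then $N-b\geq N/2$ and $(N+b)^4\leq6N^4$, so the choice of $\eps_p$ gives $I_1+I_2\leq-\frac{\chi}{4(p+1)}N^{p+2}$. Since $Y:=\|w\|_{L^p}\leq N$ and $\frac{p-1}{p+1}\geq\frac13$, we conclude that
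\[
Y'\leq-\frac{\chi}{12}Y^3\qquad\text{whenever }Y\geq2b.
\]
In particular $Y$ cannot cross the level $2b$ upwards. So if $Y_t>2b$, then $Y>2b$ on $(0,t]$. In that case $(Y^{-2})'\geq\chi/6$ on $(0,t]$, whence $Y_t^{-2}\geq\chi t/6$. Thus $Y_t\leq2b\vee\sqrt{6/(\chi t)}$, and \eqref{eq:apriori} follows because $|Z|\leq1$.
\end{proof}

\begin{proposition}\label{prop:global}
For all data there is a unique solution $u_t=\msS_t(\zeta,Z)$ defined for all $t>0$. Each map $\msS_t$ is continuous into $\mcC^\alpha_\mfm$, for locally uniform convergence of $Z$, and depends on $Z$ only through $Z|_{[0,t]}$.
\end{proposition}
\begin{proof}
Suppose that the maximal existence time $S$ is finite. Fix an even $p\geq1/|\alpha_0|$, so that $L^p\hookrightarrow\mcC^{\alpha_0}$. We have
\[
\|Z^s_t\|_{L^\infty}\leq\|Z_{s+t}-Z_S\|_{L^\infty}+\|(1-e^{t\Delta})Z_S\|_{L^\infty}+\|Z_S-Z_s\|_{L^\infty},
\]
so $\|Z^s\|_{C_{S-s}L^\infty}\leq\eps_p$ for some $s\in(0,S)$. Restarting at $s$ and applying Theorem~\ref{th:apriori}, we see that $\|u_t\|_{\mcC^{\alpha_0}}$ stays bounded as $t\uparrow S$. So does $\|Z^t\|_{C_1\mcC^\alpha}$. Theorem~\ref{th:local}(i), applied at a time close to $S$, now extends $u$ beyond $S$, a contradiction.

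The solution is bounded in $\mcC^{\alpha_0}$ on compact subsets of $(0,\infty)$. Any time $t$ is therefore reached by finitely many applications of Theorem~\ref{th:local}(i), each continuous in a neighbourhood of its data. This proves continuity of $\msS_t$. The last claim follows from uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:GWP}]
By Lemma~\ref{lem:SHE} and Proposition~\ref{prop:global}, $u_t(\zeta):=\msS_t(\zeta,v)=\msS_t(\zeta,v_{\cdot\wedge t})$ is the unique mild solution and is adapted. Restarting gives
\begin{equation}\label{eq:flow}
u_{s+t}(\zeta)=\msS_t\big(u_s(\zeta),v^s\big).
\end{equation}
Since $v^s$ is a copy of $v$ independent of $\mcF_s$, this implies the Markov property.
\end{proof}

\section{Invariant Measure}\label{sec:invariant}
Let $P_t(\zeta,A):=\mbP(u_t(\zeta)\in A)$ and $P_t^*\mu:=\int P_t(\zeta,\cdot)\,\mu(\dd\zeta)$, and write
\[
B_R:=\{f\in\mcC^\alpha_\mfm:\|f\|_{\mcC^\alpha}\leq R\}.
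\]
We first turn the a priori estimate into bounds in probability.

\begin{lemma}[Uniform Bounds]\label{lem:uniform}
For each $p\in[1,\infty)$ there are $C_p,c_p>0$ such that
\begin{equation}\label{eq:unifTail}
\mbP\big(\|u_t(\zeta)\|_{L^p}>a\big)\leq C_pe^{-c_pa}\qquad\text{for all }a\geq0,\ t\geq\tfrac14,\ \zeta\in\mcC^{\alpha_0}_\mfm.
\end{equation}
Furthermore, there is $R>0$ such that
\begin{equation}\label{eq:return}
P_t(\zeta,B_R)\geq\tfrac14\qquad\text{for all }t\geq\tfrac12,\ \zeta\in\mcC^{\alpha_0}_\mfm.
\end{equation}
\end{lemma}
\begin{proof}
We may take $p$ even. Let $r_0$ be given by Lemma~\ref{lem:SHE} for $\eps=\eps_p$, and let $r\leq r_0$. Restarting at $t-r$ and applying Theorem~\ref{th:apriori},
\[
\mbP\Big(\|u_t(\zeta)\|_{L^p}>3+2|\mfm|+\sqrt{6/(\chi r)}\Big)\leq\mbP\big(\|v^{t-r}\|_{C_rL^\infty}>\eps_p\big)\leq2\exp\Big(-\frac{\eps_p^2}{8\sqrt r}\Big).
\]
As $r$ ranges over $(0,r_0]$ this gives \eqref{eq:unifTail} for all large $a$, and enlarging $C_p$ covers the remaining $a$.

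By \eqref{eq:unifTail} with $p\geq1/|\alpha_0|$, there is $R_0\geq1$ such that, for all $\zeta$ and $s\geq1/4$, the independent events $\{\|u_s(\zeta)\|_{\mcC^{\alpha_0}}\leq R_0\}$ and $\{\|v^s\|_{C_1\mcC^\alpha}\leq R_0\}$ each have probability at least $1/2$. Take $s=t-T_*(R_0)$. On their intersection, \eqref{eq:flow} and Theorem~\ref{th:local}(i) give $\|u_t(\zeta)\|_{\mcC^\alpha}\lesssim R_0T_*(R_0)^{-\eta}$. This proves \eqref{eq:return}.
\end{proof}

\subsection{Comparison with the Stochastic Heat Equation}
For $T>0$ and $y\in\mcC^\alpha_\mfm$, define the sub-probability measure
\[
q_{T,y}(A):=\mbP\big(e^{T\Delta}y+v_T\in A,\ \|v\|_{C_T\mcC^\alpha}\leq1\big).
\]

\begin{theorem}[Lower Bound on Transition Probabilities]\label{th:compare}
For every $R>0$ there is $T_0(R)\in(0,1/2]$ with the following property. For each $T\in(0,T_0(R)]$ there is $\kappa=\kappa(R,T)\in(0,1]$ such that
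\begin{equation}\label{eq:compare}
P_T(\zeta,A)\geq\kappa\,q_{T,y}(A)^2
\end{equation}
for all $\zeta,y\in B_R$ and all Borel sets $A\subset\mcC^{\alpha_0}_\mfm$.
\end{theorem}
\begin{proof}
Let $T\leq1/2$. By Theorem~\ref{th:local}(iii), $u:=u(\zeta)$ has paths in $C_T\mcC^\alpha$. Define
\[
\tau:=T\wedge\inf\{t\geq0:\|u_t\|_{\mcC^\alpha}\geq R+3\},
\]
and let $F_s:=\partial_xG(u_s)$ for $s\in(0,\tau]$ and $F_s:=0$ for all other $s\in\mbR$. By \eqref{eq:G}, $\|F_s\|_{\mcC^{\alpha-1}}\lesssim_R1$. We shift the noise by
\[
h_t:=\frac1Te^{t\Delta}(\zeta-y)+2e^{(T-t)\Delta}F_{2t-T},\qquad t\in[0,T).
\]
This process has spatial mean zero, and it is predictable because $2t-T\leq t$. By \eqref{eq:heat},
\[
\|h_t\|_{L^2}\lesssim\|h_t\|_{\mcC^{\alpha/2}}\lesssim_RT^{-1}+(T-t)^{-\frac12+\frac\alpha4}.
\]
Since $\alpha>0$, we have $\int_0^T\|h_t\|_{L^2}^2\dd t\leq K$ for a deterministic $K=K(R,T)$. Let $\mbQ$ and $\tilde v$ be the associated measure and process from Section~\ref{sec:SHE}.

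The substitution $s=2r-T$, for which $(t-r)+(T-r)=t-s$, turns \eqref{eq:vtilde} into
\[
\tilde v_t=v_t+\frac tTe^{t\Delta}(\zeta-y)+\int_0^{(2t-T)\vee0}e^{(t-s)\Delta}F_s\dd s.
\]
Comparing with \eqref{eq:mild}, we find that for $t\leq\tau$,
\begin{equation}\label{eq:key}
u_t=e^{t\Delta}\Big(\Big(1-\frac tT\Big)\zeta+\frac tTy\Big)+\int_{(2t-T)\vee0}^te^{(t-s)\Delta}F_s\dd s+\tilde v_t.
\end{equation}
In $\mcC^\alpha$ the first term has norm at most $R$. By \eqref{eq:heat} the second has norm at most $C(R)\sqrt T$, and we choose $T_0(R)$ so that this is at most $1$.

On the event $\{\|\tilde v\|_{C_T\mcC^\alpha}\leq1\}$ we therefore have $\|u_\tau\|_{\mcC^\alpha}\leq R+2$, which forces $\tau=T$. At $t=T$ the integral in \eqref{eq:key} vanishes, so $u_T=e^{T\Delta}y+\tilde v_T$ on this event. Hence
\[
q_{T,y}(A)=\mbQ\big(e^{T\Delta}y+\tilde v_T\in A,\ \|\tilde v\|_{C_T\mcC^\alpha}\leq1\big)\leq\mbQ(u_T\in A),
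\]
and \eqref{eq:CS} gives \eqref{eq:compare} with $\kappa=e^{-K}$.
\end{proof}

\subsection{Full Support}
\begin{proposition}\label{prop:support}
Let $\nu$ be an invariant probability measure on $\mcC^{\alpha_0}_\mfm$ and let $\beta\in(0,1/2)$. Then $\nu(\mcC^\beta_\mfm)=1$, and $\nu(A)>0$ for every non-empty open subset $A$ of $\mcC^\beta_\mfm$.
\end{proposition}
\begin{proof}
By Theorem~\ref{th:local}(iii) and Lemma~\ref{lem:SHE}, $u_1(\zeta)=(u_1(\zeta)-v_1)+v_1$ lies in $\mcC^\beta_\mfm$ almost surely. So $\nu=P_1^*\nu$ is concentrated on $\mcC^\beta_\mfm$, and likewise on $\mcC^\alpha_\mfm$.

Pick a smooth $y\in A$, and then $R$ with $y\in B_R$ and $\nu(B_R)>0$. As $T\to0$, almost surely $e^{T\Delta}y+v_T\to y$ in $\mcC^\beta_\mfm$ and $\|v\|_{C_T\mcC^\alpha}\to0$. Thus $q_{T,y}(A)>0$ for some $T\leq T_0(R)$, and
\[
\nu(A)\geq\int_{B_R}P_T(\zeta,A)\,\nu(\dd\zeta)\geq\kappa\,q_{T,y}(A)^2\,\nu(B_R)>0.\qedhere
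\]
\end{proof}

\subsection{Exponential Mixing}
\begin{proposition}\label{prop:contract}
There is $\lambda\in(0,1)$ such that, for all probability measures $\mu,\mu'$ on $\mcC^{\alpha_0}_\mfm$,
\[
\|P_1^*\mu-P_1^*\mu'\|_{\TV}\leq\lambda\|\mu-\mu'\|_{\TV}.
\]
\end{proposition}
\begin{proof}
Take $R$ as in \eqref{eq:return} and any $y\in B_R$. Fix $T\leq T_0(R)$ so small that $q_{T,y}$ has total mass at least $1/2$. Let $A$ be a Borel set. Replacing $A$ by its complement does not change $|P_1^*\mu(A)-P_1^*\mu'(A)|$, so we may assume that $q_{T,y}(A)\geq1/4$. By the Markov property, \eqref{eq:return} and \eqref{eq:compare},
\[
P_1(\zeta,A)\geq P_{1-T}(\zeta,B_R)\inf_{\zeta'\in B_R}P_T(\zeta',A)\geq\frac{\kappa}{64}\qquad\text{for all }\zeta\in\mcC^{\alpha_0}_\mfm.
\]
The function $P_1(\cdot,A)$ thus takes values in an interval of length $\lambda:=1-\kappa/64$. The positive and negative parts of $\mu-\mu'$ both have mass $\|\mu-\mu'\|_{\TV}$, so $|\int P_1(\cdot,A)\dd(\mu-\mu')|\leq\lambda\|\mu-\mu'\|_{\TV}$.
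\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ergodic}]
The probability measures on $\mcC^{\alpha_0}_\mfm$ form a complete metric space under total variation. By Proposition~\ref{prop:contract}, $P_1^*$ has a unique fixed point $\nu$. For each $t$, the measure $P_t^*\nu$ is also fixed by $P_1^*$, and so equals $\nu$. Hence $\nu$ is the unique invariant probability measure. Proposition~\ref{prop:support} with $\beta=1/2-\delta$ gives the claims on its support.

Markov operators do not increase total variation distance, so for $t\geq1$,
\[
\|\mcL(u_t(\zeta))-\nu\|_{\TV}=\|P_t^*\delta_\zeta-P_t^*\nu\|_{\TV}\leq\lambda^{\lfloor t\rfloor}\leq\lambda^{t/2}.
\]
This is \eqref{eq:mixing} with $c=\frac12\log(1/\lambda)$. Finally, integrating \eqref{eq:unifTail} at $t=1$ against $\nu(\dd\zeta)$ gives $\nu(\|f\|_{L^p}>a)\leq C_pe^{-c_pa}$. So \eqref{eq:tail} holds for every $\Lambda<c_p$.
\end{proof}

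\appendix
\section{H\"older--Besov Spaces on \texorpdfstring{$\mbT$}{T}}\label{app:besov}
The norm of $\mcC^\beta$ is $\|f\|_{\mcC^\beta}:=\sup_{k\geq-1}2^{k\beta}\|\Delta_kf\|_{L^\infty}$, where $\Delta_k$ are the Littlewood--Paley blocks. We use the following standard facts, see \cite[Ch.~2]{BCD11} and \cite[App.~A]{GIP15}.

For $\beta\in(0,1)$ this norm is equivalent to the $\beta$-H\"older norm, $\mcC^\beta$ is an algebra, and $\mcC^\beta$ contains all functions that are H\"older continuous with a larger exponent. There are continuous embeddings $\mcC^\gamma\hookrightarrow\mcC^\beta$ for $\gamma\geq\beta$, $\mcC^\gamma\hookrightarrow C^1(\mbT)$ for $\gamma>1$, and $L^p\hookrightarrow\mcC^{-1/p}$ for $p\in[1,\infty)$. The heat semi-group is a strongly continuous contraction semi-group on each $\mcC^\beta$. For $\gamma\geq\beta$ and $t\in(0,T]$,
\begin{equation}\label{eq:heat}
\|e^{t\Delta}f\|_{\mcC^\gamma}\lesssim_{\beta,\gamma,T}t^{-\frac{\gamma-\beta}2}\|f\|_{\mcC^\beta},\qquad\|\partial_xf\|_{\mcC^{\beta-1}}\lesssim_\beta\|f\|_{\mcC^\beta}.
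\end{equation}

These spaces are separable, and a continuous injection between Polish spaces maps Borel sets to Borel sets \cite[Thm.~15.1]{Kec95}. So for $\gamma\geq\beta$ the Borel subsets of $\mcC^\gamma$ are exactly the Borel subsets of $\mcC^\beta$ contained in $\mcC^\gamma$. In particular, the total variation distance between two measures on $\mcC^\gamma$ is the same in either space.

\section{Regularity of the Stochastic Heat Equation}\label{app:SHE}
We recall the Borell--TIS inequality \cite[Thm.~2.1.1]{AT07}. If $X$ is a continuous centred Gaussian process on a compact metric space, with variances at most $\sigma^2$, then $\mbE\sup X<\infty$ and $\mbP(\sup X>\mbE\sup X+a)\leq e^{-a^2/(2\sigma^2)}$ for all $a>0$.

\begin{proof}[Proof of Lemma~\ref{lem:SHE}]
By It\^o's isometry and comparison of a sum with an integral,
\begin{equation}\label{eq:variance}
\mbE\,v_t(x)^2=\int_0^t\sum_{k\neq0}e^{-8\pi^2k^2s}\dd s\leq\int_0^t\frac{\dd s}{\sqrt{8\pi s}}\leq\sqrt t.
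\end{equation}
For $s\leq t$, write $v_t=e^{(t-s)\Delta}v_s+v^s_{t-s}$. The $k$-th Fourier mode of $v_s$ has variance at most $(8\pi^2k^2)^{-1}$, so with $d:=|t-s|^{1/2}+|x-x'|$,
\[
\mbE|v_t(x)-v_s(x')|^2\lesssim\sqrt{t-s}+\sum_{k\neq0}\frac{1\wedge k^2d^2}{k^2}\lesssim d.
\]
Since $v$ is Gaussian, Kolmogorov's criterion gives a version that is $\gamma$-H\"older with respect to $d$ on bounded time intervals, for all $\gamma<1/2$. Its paths are continuous in $L^\infty$ and locally bounded in the spatial $\gamma$-H\"older norm. By interpolation they are continuous in $\mcC^\beta_0$ for $\beta<\gamma$.

As $v_0=0$, dominated convergence shows that $\mbE\sup_{[0,r]\times\mbT}v\to0$ as $r\to0$. Choose $r_0\in(0,1/4)$ such that this expectation is at most $\eps/2$ for $r\leq r_0$. The Borell--TIS inequality for $v$ and $-v$, with $a=\eps/2$ and $\sigma^2=\sqrt r$ from \eqref{eq:variance}, gives \eqref{eq:smallnoise}.
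\end{proof}

\begin{thebibliography}{99}

\bibitem{AT07} R.~J. Adler and J.~E. Taylor, \emph{Random fields and geometry}, Springer, 2007.

\bibitem{ATW06} M. Arnaudon, A. Thalmaier and F.-Y. Wang, \emph{Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below}, Bull. Sci. Math. \textbf{130} (2006), 223--233.

\bibitem{BCD11} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

\bibitem{CG25} I. Chevyrev and M. Gubinelli, \emph{Large field problem in coercive singular PDEs}, arXiv:2510.20716 (2025).

\bibitem{CHM} I. Chevyrev, B. Hambly and A. Mayorcas, \emph{A stochastic model of chemorepulsion with additive noise and nonlinear sensitivity}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{11} (2023), 730--772; arXiv:2106.11165.

\bibitem{CF94} H. Crauel and F. Flandoli, \emph{Attractors for random dynamical systems}, Probab. Theory Related Fields \textbf{100} (1994), 365--393.

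\bibitem{DPD03} G. Da Prato and A. Debussche, \emph{Strong solutions to the stochastic quantization equations}, Ann. Probab. \textbf{31} (2003), 1900--1916.

\bibitem{DPZ14} G. Da Prato and J. Zabczyk, \emph{Stochastic equations in infinite dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{GM06} B. Goldys and B. Maslowski, \emph{Lower estimates of transition densities and bounds on exponential ergodicity for stochastic PDE's}, Ann. Probab. \textbf{34} (2006), 1451--1496.

\bibitem{GIP15} M. Gubinelli, P. Imkeller and N. Perkowski, \emph{Paracontrolled distributions and singular PDEs}, Forum Math. Pi \textbf{3} (2015), e6.

\bibitem{HP09} T. Hillen and K.~J. Painter, \emph{A user's guide to PDE models for chemotaxis}, J. Math. Biol. \textbf{58} (2009), 183--217.

\bibitem{Kec95} A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{KS71} E.~F. Keller and L.~A. Segel, \emph{Model for chemotaxis}, J. Theoret. Biol. \textbf{30} (1971), 225--234.

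\bibitem{MRS21} J.~C. Mattingly, M. Romito and L. Su, \emph{The Gaussian structure of the singular stochastic Burgers equation}, arXiv:2104.07492 (2021).

\bibitem{MS05} J.~C. Mattingly and T.~M. Suidan, \emph{The small scales of the stochastic Navier--Stokes equations under rough forcing}, J. Stat. Phys. \textbf{118} (2005), 343--364.

\bibitem{TW18} P. Tsatsoulis and H. Weber, \emph{Spectral gap for the stochastic quantization equation on the 2-dimensional torus}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{54} (2018), 1204--1249.

\end{thebibliography}
\end{document}
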